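\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Compact lattices of commuting projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it $2020$ Mathematics Subject Classification}.
  47L35, 47A15, 47B07, 05C80.}

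\begin{abstract}
  A sequence of finite metric spaces determines a commutative subspace
  lattice $\cL$ on a separable Hilbert space. For a suitable sequence
  of graphs, $\cL$ is shown to be compact in the strong operator
  topology although $\Alg\cL$ contains no nonzero compact operator.
  Thus a compact commutative subspace lattice need not be completely
  distributive, and the converse of Wagner's compactness theorem is
  false. For a second sequence the compact operators are weak star
  dense in $\Alg\cL$, while no nonzero operator in $\Alg\cL$ lies in a
  Schatten class. The first construction rests on reverse
  hypercontractivity and polynomial interpolation, and the second on
  expander graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a commutative subspace lattice, or CSL, on a separable
Hilbert space $\cH$. That is, $\cL$ is a lattice of commuting
projections which contains $0$ and $I$ and is closed in the strong
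operator topology. Write $\Alg\cL$ for the algebra of operators which
leave the range of each of these projections invariant. Such algebras
were introduced by Arveson~\cite{arv74}, and an account of them is
given in~\cite{dav}. The following three properties all hold when
$\cL$ is a nest, and all fail when $\cL$ is a nonatomic Boolean
algebra.
\begin{enumerate}
\item[(a)] The lattice $\cL$ is completely distributive.
\item[(b)] The compact operators in $\Alg\cL$ are weak star dense in
  $\Alg\cL$.
\item[(c)] The lattice $\cL$ is compact in the strong operator
  topology.
\end{enumerate}
Laurie and Longstaff~\cite{LL} showed that (a) is equivalent to the
density in $\Alg\cL$ of the span of its rank one operators, and
Hopenwasser, Laurie and Moore~\cite{HLM} showed that it is equivalent
to the density of its Hilbert--Schmidt operators. In particular (a)
implies~(b). Wagner~\cite{wag87} proved in 1987 that (b) implies~(c).

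Our concern is the problem of whether these implications can be
reversed. The known results on compact lattices point towards a
positive answer. Wagner~\cite{wag88} showed that an infinite tensor
product of purely atomic CSLs is either purely atomic, and so
completely distributive, or noncompact. Davidson and Pitts~\cite{DP}
proved that (c) implies (a) for every CSL generated by a completely
distributive lattice and finitely many commuting chains, and another
proof was given by Rosenoer~\cite{ros}. On the other hand
Froelich~\cite{fro83}, \cite{fro88} found CSL algebras which contain
nonzero compact operators but no nonzero Hilbert--Schmidt operators.
His examples concern the existence of compact operators rather than
their density, and the lack of a lattice condition for density is
noted in~\cite{ele}. As far as we know, both converses have remained
open for general CSLs.

We show that both are false, and in a strong sense. In
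Theorem~\ref{thm:main} we obtain a compact CSL for which
\[
\|T+K\|\ge\|T\|
\]
whenever $T\in\Alg\cL$ and $K$ is compact, so that $\Alg\cL$ contains
no nonzero compact operator at all. In Theorem~\ref{thm:dense} we
obtain, for any positive sequence $a_j\to0$, a CSL with property~(b)
such that no nonzero compact operator in $\Alg\cL$ has singular values
of order~$O(a_j)$.

The lattices consist of the epigraphs of Lipschitz functions on an
infinite product of finite graphs. Concentration of measure in the
factors makes the lattice compact. To exclude compact operators we
conjugate by unimodular functions which oscillate so much that they
tend weakly to zero, and which nevertheless fix each operator of
$\Alg\cL$ in the limit. These two requirements work against one
another, and the main step, Theorem~\ref{thm:graphs}, is the
construction of graphs which meet them both. We use the random
deletion method of Erd\H{o}s~\cite{erd} together with Borell's reverse
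hypercontractive inequality~\cite{bor}. Graphs sampled from
high-dimensional correlations have been used before to separate
combinatorial quantities from their Hilbert space relaxations; see
Feige and Schechtman~\cite{FS} and Louis, Raghavendra and
Vempala~\cite{LRV}. Here we have to control matrices with entries of
arbitrary sign, supported on a high power of the graph, and this is
done by interpolation.

The lattices are introduced in Section~\ref{sec:lattices} and the
graphs in Section~\ref{sec:graphs}. In Section~\ref{sec:main} we
combine them, and we note that (c) does imply (b) in the presence of a
distance estimate. Section~\ref{sec:dense} separates (b) from~(a).

\section{Metric lattices}
\label{sec:lattices}

Every finite set $V$ will carry its normalised counting measure. An
operator $S$ on $L^2(V)\otimes\cK$, where $\cK$ is a Hilbert space, is
regarded as a matrix $(S_{vw})_{v,w\in V}$ with entries in $\cB(\cK)$,
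and we call it an \emph{operator matrix over~$V$}. If $V$ has a metric
then $S$ has \emph{propagation at most $r$} when $S_{vw}=0$ for all
$v,w$ at distance greater than~$r$. Bounded functions are identified
with their multiplication operators.

Let $\cV=(V_k,d_k)_{k\ge1}$ be a sequence of nonempty finite metric
spaces. Let $\Omega=\prod_kV_k$ have the product probability measure,
and put
\[
d(x,y)=\sup_k d_k(x_k,y_k)\in[0,\infty],\qquad x,y\in\Omega.
\]
We give $X=\bR\times\Omega$ the product of this measure with Lebesgue
measure, and the partial order
\[
(s,y)\le(t,x)\quad\text{if and only if}\quad d(x,y)\le t-s.
\]
A set $E\subseteq X$ is \emph{increasing} if it contains every point
which lies above one of its points.

\begin{defn}
  The \emph{metric lattice} $\cL(\cV)$ is the set of projections
  $\chi_E$ on $\cH=L^2(X)$, where $E$ is an increasing Borel set.
\end{defn}

This is an instance of Arveson's construction of a CSL from a
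partially ordered measure space~\cite{arv74}. Indeed, increasing sets
are closed under unions and intersections. Also, if $\chi_{E_j}$
converges strongly then a subsequence converges almost everywhere, and
the lower limit of the corresponding sets is increasing. Since the
strong operator topology is metrisable on bounded sets, $\cL(\cV)$ is
strongly closed.

For each $k$ we may view an operator on $\cH$ as an operator matrix
over~$V_k$. For $r>0$ let $Q_r$ be the projection given by the set
$\{(t,x):|t|\le r/2\}$.

\begin{lem}
  \label{lem:prop}
  If $T\in\Alg\cL(\cV)$ then $Q_rTQ_r$ has propagation at most $r$
  over $V_k$, for every~$k$.
\end{lem}
\begin{proof}
  Let $v,w\in V_k$ with $d_k(v,w)>r$. By the triangle inequality the
  set
  \[
  E=\{(t,x):t\ge -r/2+d_k(x_k,w)\}
  \]
  is increasing. It contains $\{|t|\le r/2,\ x_k=w\}$ and is disjoint
  from $\{|t|\le r/2,\ x_k=v\}$. As $T$ leaves $L^2(E)$ invariant, the
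  $(v,w)$ entry of $Q_rTQ_r$ is zero.
\end{proof}

The next definition is a form of the concentration property of Gromov
and Milman~\cite{GM}.

\begin{defn}
  Let $0<\delta\le\frac12$. A finite metric space is
  \emph{$\delta$-concentrated} if any two subsets of measure at least
  $\delta$ are at distance at most~$\delta$.
\end{defn}

\begin{prop}
  \label{prop:compact}
  Suppose that $V_k$ is $\delta_k$-concentrated for each $k$, where
  $\sum_k\delta_k<\infty$. Then $\cL(\cV)$ is compact in the strong
  operator topology.
\end{prop}
\begin{proof}
  First let $h:V_k\to[-1,1]$ be $1$-Lipschitz, with median~$a$. The
  sets $\{h\le a\}$ and $\{h\ge a\}$ have measure at least $\frac12$,
  so the sets $\{h>a+\delta_k\}$ and $\{h<a-\delta_k\}$ have measure
  less than~$\delta_k$. The variance of $h$ is therefore at most
  \begin{equation}
    \label{eq:var}
    \|h-a\|_2^2\le\delta_k^2+8\delta_k\le9\delta_k.
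  \end{equation}

  For an increasing Borel set $E$ define Borel functions on $\Omega$ by
  \[
  f_E(x)=\inf\{t\in\bQ:(t,x)\in E\}\in[-\infty,\infty],\qquad
  g_E=\tanh f_E.
  \]
  The set $E$ lies between $\{t>f_E(x)\}$ and $\{t\ge f_E(x)\}$, and
  these differ by a null set. If $d(x,y)$ is finite then
  $f_E(x)\le f_E(y)+d(x,y)$. Hence $|g_E(x)-g_E(y)|\le d(x,y)$ for all
  $x$ and~$y$.

  Let $g_{E,k}$ be the function of $x_1,\dots,x_k$ obtained by
  integrating $g_E$ in the remaining variables. With
  $x_1,\dots,x_{k-1}$ fixed it is a $1$-Lipschitz function of $x_k$
  whose mean is $g_{E,k-1}$. By~\eqref{eq:var} and the orthogonality of
  martingale differences,
  \[
  \|g_E-g_{E,n}\|_2^2=\sum_{k>n}\|g_{E,k}-g_{E,k-1}\|_2^2
  \le9\sum_{k>n}\delta_k.
  \]
  For fixed $n$ the functions $g_{E,n}$ lie in a bounded subset of a
  finite dimensional space. It follows that the functions $g_E$ form a
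  totally bounded subset of $L^2(\Omega)$.

  Thus any sequence of increasing Borel sets has a subsequence $E_j$
  for which $f_{E_j}$ converges almost everywhere in
  $[-\infty,\infty]$, to $f$ say. The graph of $f$ is null, so
  $\chi_{E_j}$ converges almost everywhere on $X$, and hence strongly.
  The limit lies in $\cL(\cV)$ because this lattice is closed.
\end{proof}

\section{Concentrated graphs}
\label{sec:graphs}

We now construct the finite spaces. Distances and propagation in a
graph refer to the length of a shortest path, which is infinite
between different components.

Given functions $u_1,\dots,u_n:V\to\{-1,1\}$, put
\begin{equation}
  \label{eq:Phi}
  \theta(v,w)=\frac1n\sum_{i=1}^nu_i(v)u_i(w),\qquad
  \Phi(S)=\frac1n\sum_{i=1}^nu_iSu_i,
\end{equation}
where $S$ is an operator matrix over~$V$. Then $\Phi$ is a linear
contraction which multiplies the $(v,w)$ entry by $\theta(v,w)$. We
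want $\Phi$ to be close to the identity on matrices of propagation at
most~$R$. It is not enough for $\theta$ to be close to $1$ on the
relevant entries, as we shall see in Example~\ref{eg:cube}. We arrange
instead that on these entries $\theta$ is extremely close to one of
$R+1$ prescribed values, and then use the following lemma.

\begin{lem}
  \label{lem:poly}
  Let $R\in\bN$ and $\eps>0$. There exist $\rho\in(0,1)$ and a real
  polynomial $\pi$, the moduli of whose coefficients have sum at
  most~$\eps$, such that
  \[
  \pi(\rho^j)=1-\rho^j,\qquad j=0,1,\dots,R.
  \]
\end{lem}
\begin{proof}
  For $N\in\bN$ take $\rho=2^{-1/N}$ and
  $\pi(z)=\sum_{l=0}^Rb_lz^{lN}$. The conditions become
  \[
  \sum_{l=0}^R2^{-jl}b_l=1-2^{-j/N},\qquad j=0,1,\dots,R.
  \]
  The Vandermonde matrix $(2^{-jl})$ is invertible and does not depend
  on~$N$. The right hand sides tend to zero as $N\to\infty$, and
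  therefore so does the solution $(b_l)$.
\end{proof}

For $0<\rho<1$ and $x,y\in\{-1,1\}^n$ write
\[
\kappa(x,y)=\prod_{i=1}^n(1+\rho x_iy_i).
\]
This kernel has mean $1$ in each variable. We use the two-function
form of Borell's inequality~\cite{bor}, as given in~\cite[Section~3]{MORSS}.
It states that for nonnegative functions $f,g$ on $\{-1,1\}^n$,
\[
4^{-n}\sum_{x,y}\kappa(x,y)f(x)g(y)\ge
\big(\bE f^{1-\rho}\big)^{1/(1-\rho)}
\big(\bE g^{1-\rho}\big)^{1/(1-\rho)},
\]
where $\bE$ is the uniform mean. In particular, if $f$ and $g$ take
values in $[0,1]$ and have means at least $\alpha$, then
\begin{equation}
  \label{eq:borell}
  4^{-n}\sum_{x,y}\kappa(x,y)f(x)g(y)\ge\alpha^{2/(1-\rho)}.
\end{equation}
The bound is independent of~$n$. This is the reason that the degree
$D$ in the next lemma can be chosen before the tolerance~$\eta$.

\begin{lem}
  \label{lem:random}
  Let $\rho,\delta\in(0,1)$. There is an integer $D$ such that, for
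  every $R\in\bN$ and $\eta>0$, there exist a nonempty finite graph $V$
  with all degrees at most $D$ and functions
  $u_1,\dots,u_n:V\to\{-1,1\}$ for which
  \begin{enumerate}
  \item[(i)] any two subsets of $V$ of measure at least $\delta$ are at
    distance at most~$1$;
  \item[(ii)] the mean of each $u_i$ has modulus at most $\delta$; and
  \item[(iii)] $|\theta(v,w)-\rho^j|\le\eta$ whenever $v$ and $w$ are at
    distance $j\le R$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Put
  \[
  c=(\delta/2)^{2/(1-\rho)},\qquad a=3/c,\qquad
  D=\lceil8a/\delta\rceil.
  \]
  Given $R$ and $\eta$, choose integers $n\ge8Ra^R/(\delta\eta^2)$ and
  $m\ge a$. Let $W=\{-1,1\}^n\times\{1,\dots,m\}$ and $M=|W|=2^nm$. Let
  $u_1,\dots,u_n$ be the coordinate functions of the first factor, and
  regard $\kappa$ as a kernel on~$W$. Join each unordered pair of
  distinct points $v,w\in W$, independently, with probability
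  \[
  p_{vw}=a\kappa(v,w)/M\le a/m\le1.
  \]

  Suppose that $A,B\subseteq W$ are disjoint and that each has at least
  $\delta M/2$ points. Let $f(x)$ and $g(x)$ be the proportions of the
  fibre over $x\in\{-1,1\}^n$ which lie in $A$ and in $B$.
  By~\eqref{eq:borell},
  \[
  \sum_{v\in A,\,w\in B}p_{vw}
  =aM\,4^{-n}\sum_{x,y}\kappa(x,y)f(x)g(y)\ge acM=3M.
  \]
  So the probability that no edge joins $A$ to $B$ is at most
  $e^{-3M}$. There are at most $3^M$ such pairs $(A,B)$, and
  $(3e^{-3})^M<\frac16$. Hence with probability at least $\frac56$
  every such pair is joined by an edge.

  Call a vertex $v_0$ \emph{bad} if its degree exceeds $D$, or if there
  is a path $v_0,v_1,\dots,v_j$ of distinct vertices, with
  $1\le j\le R$, such that
  \begin{equation}
    \label{eq:bad}
    |\theta(v_0,v_j)-\rho^j|>\eta.
  \end{equation}
  Each vertex has expected degree at most $a$, so the expected number
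  of vertices of degree greater than $D$ is at most $aM/D\le\delta M/8$.

  To count the paths, note that
  \[
  M^{-(j+1)}\prod_{l=1}^j\kappa(v_{l-1},v_l)
  \]
  is a probability distribution on $W^{j+1}$. Under it the signs
  $u_i(v_{l-1})u_i(v_l)$, for $1\le i\le n$ and $1\le l\le j$, are
  independent and have mean~$\rho$. Thus $\theta(v_0,v_j)$ is the
  average of $n$ independent signs of mean $\rho^j$, and by Chebyshev's
  inequality \eqref{eq:bad} has probability at most $1/(n\eta^2)$. A
  given tuple of distinct vertices is a path in the random graph with
  probability $(a/M)^j\prod_l\kappa(v_{l-1},v_l)$. The expected number
  of paths satisfying~\eqref{eq:bad} is therefore at most
  \[
  \sum_{j=1}^R\frac{a^jM}{n\eta^2}\le\frac{\delta M}8.
  \]
  By Markov's inequality, with probability at least $\frac12$ there are
  at most $\delta M/2$ bad vertices.

  Fix a graph for which both events occur, and let $V$ be the subgraph
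  induced on the vertices which are not bad. Its degrees are at most
  $D$, and $|V|\ge M/2$. Two subsets of $V$ of measure at least
  $\delta$ have at least $\delta M/2$ points each, so either they meet
  or they are joined by an edge. This gives~(i). Each $u_i$ has sum
  zero over $W$, so its sum over $V$ has modulus at most
  $\delta M/2\le\delta|V|$, which is~(ii). Finally, (iii) is trivial
  for $j=0$, and for $j\ge1$ it holds because a shortest path in $V$
  has distinct vertices and starts at a vertex which is not bad.
\end{proof}

\begin{thm}
  \label{thm:graphs}
  Let $R\in\bN$ and $\delta\in(0,1)$. There exist a nonempty finite
  graph $V$ and functions $u_1,\dots,u_n:V\to\{-1,1\}$ which satisfy
  conditions {\rm(i)} and {\rm(ii)} of Lemma~\ref{lem:random}, and for
  which
  \[
  \|S-\Phi(S)\|\le\delta\|S\|
  \]
  for every operator matrix $S$ over $V$ of propagation at most~$R$.
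\end{thm}
\begin{proof}
  Take $\rho$ and $\pi$ from Lemma~\ref{lem:poly}, with
  $\eps=\delta/2$. Take $D$ from Lemma~\ref{lem:random} and put
  $B=1+D+\dots+D^R$. The polynomial $e(z)=1-z-\pi(z)$ vanishes at
  $1,\rho,\dots,\rho^R$, so there is $\eta>0$ such that
  $|e(z)|\le\delta/(2B)$ whenever $z$ is within $\eta$ of one of these
  points. Let $V$ and $u_1,\dots,u_n$ be given by
  Lemma~\ref{lem:random} for these values of $R$ and~$\eta$.

  If $S$ has propagation at most $R$ then
  \[
  S-\Phi(S)=\pi(\Phi)(S)+\big(e(\theta(v,w))S_{vw}\big)_{v,w}.
  \]
  Since $\Phi$ is a contraction, the first term on the right has norm
  at most $\delta\|S\|/2$. The second has at most $B$ nonzero entries
  in each row and each column, and by Lemma~\ref{lem:random}(iii) each
  entry has norm at most $\delta\|S\|/(2B)$. By the Schur test this
  term also has norm at most $\delta\|S\|/2$.
\end{proof}

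\section{Compact lattices without compact operators}
\label{sec:main}

We now rescale the graphs of Theorem~\ref{thm:graphs} so that their
edges become short while the range $R$ remains long.

\begin{thm}
  \label{thm:main}
  There is a commutative subspace lattice $\cL$ on a separable Hilbert
  space which is compact in the strong operator topology and satisfies
  \[
  \|T+K\|\ge\|T\|
  \]
  for every $T\in\Alg\cL$ and every compact operator~$K$. In particular
  $\Alg\cL$ contains no nonzero compact operator.
\end{thm}
\begin{proof}
  For $k\ge1$ apply Theorem~\ref{thm:graphs} with $\delta=2^{-k}$ and
  $R=R_k=k2^k$, to obtain a graph $V_k$ and functions $u_{k,i}$, for
  $1\le i\le n_k$. Give $V_k$ the metric
  \[
  d_k(v,w)=2^{-k}\min\{\dist(v,w),\,R_k+1\},
  \]
  where $\dist$ is the graph distance, and let $\cL=\cL(\cV)$. The
  space $V_k$ is $2^{-k}$-concentrated, so $\cL$ is compact by
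  Proposition~\ref{prop:compact}.

  Let $U_{k,i}$ be the self-adjoint unitary on $\cH$ of multiplication
  by $u_{k,i}(x_k)$, and define contractions $\Phi_k$ on $\cB(\cH)$ by
  \[
  \Phi_k(S)=\frac1{n_k}\sum_{i=1}^{n_k}U_{k,i}SU_{k,i}.
  \]
  If $\xi,\zeta\in\cH$ depend only on $t$ and $x_1,\dots,x_{k-1}$, then
  \[
  |\langle U_{k,i}\xi,\zeta\rangle|\le2^{-k}|\langle\xi,\zeta\rangle|.
  \]
  Functions of finitely many variables are dense in $\cH$, so
  $U_{k,i_k}\to0$ in the weak operator topology for every choice of
  indices~$i_k$. If $K$ is compact it follows that
  $\max_i\|KU_{k,i}\xi\|\to0$ for each $\xi\in\cH$. Hence
  $\Phi_k(K)\to0$ strongly.

  Let $T\in\Alg\cL$ and $r>0$. If $k\ge r$ then, by
  Lemma~\ref{lem:prop}, $Q_rTQ_r$ has propagation at most $R_k$ for the
  graph distance on~$V_k$. Since $Q_r$ commutes with each $U_{k,i}$,
  Theorem~\ref{thm:graphs} gives
  \[
  \|Q_r(\Phi_k(T)-T)Q_r\|=\|\Phi_k(Q_rTQ_r)-Q_rTQ_r\|\le2^{-k}\|T\|.
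  \]
  The sequence $\Phi_k(T)$ is bounded and $Q_r\to I$ strongly as
  $r\to\infty$, so $\Phi_k(T)\to T$ in the weak operator topology.

  Thus $T$ is the weak operator limit of the operators $\Phi_k(T+K)$,
  each of which has norm at most $\|T+K\|$. This proves the inequality,
  and the last assertion follows on taking $K=-T$.
\end{proof}

The algebra of a completely distributive CSL contains operators of rank
one~\cite{LL}, and so we have the following.

\begin{cor}
  A compact commutative subspace lattice need not be completely
  distributive.
\end{cor}

Recall that the algebra of a CSL $\cL$ is \emph{hyperreflexive} if
there is a constant $C$ such that
\[
\dist(T,\Alg\cL)\le C\sup_{P\in\cL}\|P^\perp TP\|,\qquad T\in\cB(\cH).
\]
No example as in Theorem~\ref{thm:main} can have this property. The
first paragraph of the proof below is the convexity argument for
quasicentral approximate units~\cite{arv77}, which was applied to
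lattices by Andersen~\cite{and} and Arveson~\cite{arv83}. We write
$\|\cdot\|_e$ for the essential norm.

\begin{prop}
  \label{prop:hyper}
  Let $\cL$ be a compact CSL on a separable Hilbert space. If $\Alg\cL$
  is hyperreflexive then its compact operators are weak star dense in
  it.
\end{prop}
\begin{proof}
  Let $F_n$ be finite rank projections increasing to $I$, and let $Y$
  be the unit ball of the dual of the compact operators, with its weak
  star topology. The functions $(P,\omega)\mapsto\omega(F_nP-PF_n)$ are
  continuous on the compact space $\cL\times Y$. They are uniformly
  bounded and tend to zero pointwise, and so they tend to zero weakly
  in $C(\cL\times Y)$. By Mazur's theorem there are convex combinations
  $G_n$ of $F_n,F_{n+1},\dots$ with
  $\sup_{P\in\cL}\|G_nP-PG_n\|\to0$.

  Hyperreflexivity now provides $T_n\in\Alg\cL$ with $\|T_n-G_n\|\to0$,
  and after scaling we may take the $T_n$ to be contractions. Then
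  $T_n\to I$ strongly and $\|T_n\|_e\to0$. Also, for every operator $S$,
  \[
  \limsup_n\|T_nS-S\|\le2\|S\|_e.
  \]
  Let $\eps>0$ and let $S_1=T_n$, where $\|T_n\|_e\le\eps/2$. We can
  choose inductively $S_{j+1}=T_{n_j}S_j$ so that
  \[
  \|S_{j+1}\|_e\le2^{-j-1}\eps\quad\text{and}\quad
  \|S_{j+1}-S_j\|\le3\cdot2^{-j}\eps.
  \]
  The norm limit of the $S_j$ is a compact contraction in $\Alg\cL$
  within $3\eps$ of~$T_n$. Hence there are compact contractions
  $K_n\in\Alg\cL$ which tend strongly to $I$, and each $T\in\Alg\cL$ is
  the weak star limit of the operators~$TK_n$.
\end{proof}

\section{Density of compact operators}
\label{sec:dense}

It remains to show that (b) does not imply (a). We give a condition
for the compact operators in the algebra of a metric lattice to be
dense, and then a lower bound for their singular values.

\begin{prop}
  \label{prop:dense}
  Suppose that for each $k$ there is a self-adjoint contraction $A_k$
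  on $L^2(V_k)$ which fixes the constants, has norm $\lambda_k$ on
  their orthogonal complement, and has propagation at most~$r_k$. If
  $\lambda_k\to0$ and $r_k\to0$ then the compact operators in
  $\Alg\cL(\cV)$ are weak star dense in it.
\end{prop}
\begin{proof}
  The space $L^2(\Omega)$ is the orthogonal sum of the finite
  dimensional spaces
  \[
  \cH_F=\bigotimes_{k\in F}\big(L^2(V_k)\ominus\mathbb{C}1\big),
  \]
  where $F$ runs through the finite subsets of~$\bN$. Let $A_k$ act on
  $L^2(\Omega)$ in the $k$th variable. As $N\to\infty$ the products
  $A_{n+1}\cdots A_N$ converge strongly to a contraction $B_n$ which
  leaves each $\cH_F$ invariant. It is the identity on $\cH_F$ if
  $F\subseteq\{1,\dots,n\}$, and otherwise it has norm at most
  $\lambda_{\max F}$ there. Thus $B_n$ is compact and $B_n\to I$
  strongly.

  Put $\tau_n=1/n+\sup_{k>n}r_k$ and define $C_n$ on $L^2(\bR)$ by
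  \[
  (C_nh)(t)=\chi_{[-n,n]}(t)\,\frac1{\tau_n}
  \int_{\tau_n}^{2\tau_n}h(t-s)\,ds.
  \]
  These are Hilbert--Schmidt contractions which tend strongly to~$I$.
  So the operators $C_n\otimes B_n$ are compact contractions which tend
  strongly to $I$, and it suffices to show that they lie in
  $\Alg\cL(\cV)$.

  Let $E$ be an increasing Borel set and let $\xi\in\cH$ be a Borel
  function which vanishes at every point outside~$E$. The value of
  $(C_n\otimes A_{n+1}\cdots A_N)\xi$ at $(t,x)$ is a finite linear
  combination of integrals of values $\xi(t-s,y)$ with
  $d(x,y)\le\tau_n\le s$. These points $(t-s,y)$ lie below $(t,x)$, so
  if $(t,x)\notin E$ then none of them is in $E$ and the value is zero.
  Thus $C_n\otimes A_{n+1}\cdots A_N$ leaves $L^2(E)$ invariant, and so
  does its strong limit $C_n\otimes B_n$.
\end{proof}

Write $s_1(T)\ge s_2(T)\ge\cdots$ for the singular values of a compact
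operator~$T$. Let $M_k=|V_k|$, and let $b_k(r)$ be the largest number
of points in a closed ball of radius $r$ in~$V_k$.

\begin{lem}
  \label{lem:sing}
  If $T$ is a nonzero compact operator in $\Alg\cL(\cV)$ then there
  exist $r,\beta>0$ such that, for all sufficiently large $k$,
  \[
  \sum_{j=1}^{M_k}s_j(T)^2\ge\frac{\beta^2M_k}{b_k(r)}.
  \]
\end{lem}
\begin{proof}
  Choose $r>0$ and unit vectors $\xi,\zeta$ in the range of $Q_r$, each
  depending on finitely many variables, such that
  $\beta=|\langle T\xi,\zeta\rangle|>0$. For large $k$ the maps
  $J_\xi h=h(x_k)\xi$ and $J_\zeta h=h(x_k)\zeta$ are isometries from
  $L^2(V_k)$ into~$\cH$. By Lemma~\ref{lem:prop} the scalar matrix
  $S=J_\zeta^*TJ_\xi$ has propagation at most $r$, and so it has at
  most $M_kb_k(r)$ nonzero entries. The sum of its entries is
  $M_k\langle S1,1\rangle$, which has modulus $M_k\beta$. By the
  Cauchy--Schwarz inequality,
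  \[
  M_k^2\beta^2\le M_kb_k(r)\sum_{v,w}|S_{vw}|^2
  =M_kb_k(r)\sum_{j=1}^{M_k}s_j(S)^2.
  \]
  Since $s_j(S)\le s_j(T)$, the lemma follows.
\end{proof}

We use the existence of expanders in the following form~\cite{LPS}.
There are an integer $D$, a number $\lambda<1$, and arbitrarily large
connected $D$-regular graphs whose normalised adjacency operators have
norm at most $\lambda$ on the functions of mean zero. Powers of these
operators approximate the projection onto the constants, a fact which
also underlies the ghost projections of coarse geometry~\cite{HLS}.

\begin{thm}
  \label{thm:dense}
  Let $a_j$ be positive numbers with $a_j\to0$. There is a commutative
  subspace lattice $\cL$ on a separable Hilbert space such that the
  compact operators in $\Alg\cL$ are weak star dense in it, while no
  nonzero compact operator $T\in\Alg\cL$ satisfies $s_j(T)=O(a_j)$. In
  particular $\cL$ is not completely distributive.
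\end{thm}
\begin{proof}
  The Ces\`aro means of the sequence $a_j^2$ tend to zero, so we may
  choose expanders $V_k$ as above which are so large that
  \[
  \frac1{M_k}\sum_{j=1}^{M_k}a_j^2\le\frac1{k(D+1)^{k^3}}.
  \]
  Let $d_k$ be the graph distance divided by $k^2$, and let
  $\cL=\cL(\cV)$. The $k$th power of the normalised adjacency operator
  of $V_k$ satisfies the hypotheses of Proposition~\ref{prop:dense},
  with $\lambda_k\le\lambda^k$ and $r_k=1/k$. So the compact operators
  are dense.

  For $k\ge r$ we have $b_k(r)\le(D+1)^{k^3}$. If $T\in\Alg\cL$ were a
  nonzero compact operator with $s_j(T)\le Ca_j$ for all $j$, then
  Lemma~\ref{lem:sing} would give $0<\beta^2\le C^2/k$ for all large
  $k$, which is absurd. In particular $\Alg\cL$ has no operator of rank
  one, and the last assertion follows from~\cite{LL}.
\end{proof}

With $a_j=1/\log(j+1)$ we obtain an algebra in which the compact
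operators are dense and which meets every Schatten class of finite
exponent only in zero.

\begin{eg}
  \label{eg:cube}
  An explicit lattice with (b) but not (a) comes from discrete cubes,
  by means of the Chebyshev polynomial construction of Nisan and
  Szegedy~\cite{NS}. Let $V_k=\{-1,1\}^N$, where $N=k^6$, and let $d_k$
  be the Hamming distance divided by~$k^5$. Let $L$ be the average of
  the identity and the normalised adjacency operator. It fixes the
  constants, and on their complement its eigenvalues are $1-j/N$, for
  $1\le j\le N$. Let $p$ be the Chebyshev polynomial of degree $k^4$
  and put
  \[
  A_k=p(L+N^{-1}I)/p(1+N^{-1}).
  \]
  We have $|p|\le1$ on $[0,1]$ and $p(1+N^{-1})\ge1+k^8/N=1+k^2$. So
  Proposition~\ref{prop:dense} applies, with $\lambda_k\le k^{-2}$ and
  $r_k=1/k$. On the other hand a ball of fixed radius $r$ has Hamming
  radius $rN/k$, so $b_k(r)/M_k\to0$. By Lemma~\ref{lem:sing} there are
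  no nonzero Hilbert--Schmidt operators in $\Alg\cL(\cV)$.

  The coordinate functions on this cube have mean zero, and their
  kernel~\eqref{eq:Phi} satisfies $\theta(v,w)\ge1-2r/k$ whenever
  $d_k(v,w)\le r$. As the algebra contains compact operators, this
  entrywise bound cannot take the place of Theorem~\ref{thm:graphs} in
  the proof of Theorem~\ref{thm:main}.
\end{eg}

\begin{rem}
  By Proposition~\ref{prop:hyper} and Wagner's theorem, properties (b)
  and (c) are equivalent when $\Alg\cL$ is hyperreflexive. We have not
  determined whether they are then also equivalent to~(a).
\end{rem}

\end{document}
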